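\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Dp}{D_{\|}}
\newcommand{\Dz}{D_{\perp}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bU}{{\bf U}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\begin{document}

\title{A Fourth Stability Boundary for Global Spirals in
Rayleigh-B\'enard Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear response of $m$-armed global spirals and of targets is determined
from the phase equation with mean flow, with the roll curvature kept exactly.
Besides the Eckhaus, zigzag and skewed-varicose boundaries of parallel rolls,
these patterns have a fourth boundary. It lies at $\chi=4$, where
$\chi=d\ln\Dz/d\ln q$ is the logarithmic slope of the zigzag coefficient at the
focus wave number. For $\chi>4$ a generic disturbance is amplified by a power
of the size of the pattern, whatever the structure of the core. For $\chi<4$,
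weak wave-number frustration and a passive core, the distortion stays bounded
and decays. In the generalized Swift-Hohenberg model this gives an explicit
minimum strength of the mean flow. Exact oval foci branch off at the new
boundary. It is also shown that the dislocations of a large, rigidly rotating
spiral with few arms lie on one circle, contrary to an earlier prediction.
\end{abstract}
\maketitle

Rotating spirals that fill the cell \cite{bod}, and the disordered state known
as {\it spiral defect chaos} \cite{morris}, are found in Rayleigh-B\'enard
convection at low Prandtl number. Both are reproduced by the generalized
Swift-Hohenberg (GSH) model when the rolls are coupled to a {\it mean flow}
\cite{gsh,xi}. For parallel rolls, stability against slow distortions is
decided by the Eckhaus, zigzag and skewed-varicose conditions \cite{busse}.
A spiral, however, is curved on the scale of its own radius, and it is not
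obvious that the same three conditions suffice.

Cross and Tu (CT) \cite{ct,cross} explained the rotation of a spiral as a
balance between the drift of its rolls and the climb of its outer dislocation.
Li, Xi and Gunton (LXG) \cite{lxg} extended this theory to $m$ arms. They found
the phase diffusion coefficients of a spiral to be those of parallel rolls, and
concluded that positivity of these coefficients makes it stable. They also
predicted that the dislocations can sit at different radii, in fixed ratios.
Plapp {\it et al.} \cite{plapp} confirmed the rotation mechanism
experimentally, and Vitral {\it et al.} \cite{vitral} calculated the
accompanying azimuthal flow. Two other kinds of instability are known: modes
localized in the core \cite{ct,aranson}, and the off-center motion of a target,
which Newell, Passot and Souli \cite{nps} obtained from the phase equations of
the Boussinesq fluid. CT also suggested that mean flow may be needed to
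stabilize the far field of a spiral, which is otherwise marginal to zigzags.
To our knowledge, the amount needed has not been determined. By the criterion
of LXG, any positive amount would do for a target.

In this paper we retain the curvature terms that LXG omitted, and treat all
azimuthal harmonics. We find a fourth condition,
\begin{equation}
\chi\equiv\left.\frac{d\ln\Dz}{d\ln q}\right|_{q=q_f}<4, \label{main}
\end{equation}
where $\Dz$ is the zigzag coefficient and $q_f$ the wave number selected by a
focus. When $\chi>4$ the rolls become increasingly oval toward the center, and
the amplification diverges with the size of the spiral. This needs no growing
normal mode. We prove the divergence, and we prove that it is absent for
$\chi<4$. We then recover the threshold from exact nonlinear solutions, and
finally correct the prediction for the dislocation radii. The phase description
is an asymptotic theory which we take from earlier work; our proofs concern its
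solutions.

The GSH model for the order parameter $\psi$ and the mean flow
$\bU=\nabla\zeta\times{\bf e}_z$ is \cite{gsh,lxg}
\begin{gather}
\partial_t\psi+\bU\cdot\nabla\psi=[\epsilon-(\nabla^2+1)^2]\psi-g\psi^3
 +g_3(\nabla\psi)^2\nabla^2\psi,\\
[\partial_t-\sigma(\nabla^2-c^2)]\nabla^2\zeta
 =g_m{\bf e}_z\cdot[\nabla(\nabla^2\psi)\times\nabla\psi].
\end{gather}
Here $\epsilon$ is the distance from onset, $\sigma$ the Prandtl number,
$g>0$, $g_3\ge0$ and $g_m'\equiv g_m/c^2\sigma>0$. Slowly varying rolls of
phase $\theta$, wave vector $\bq=\nabla\theta=q\hat\bq$ and squared amplitude
$a(q)$ obey \cite{cn,lxg}
\begin{gather}
\partial_t\theta+\bU\cdot\bq=\Dp\,\hat\bq\cdot\nabla q+qD_0\,\nabla\cdot\hat\bq,
 \label{phase}\\
\bU=-\nabla\Pi-\tfrac12g_m'\,\bq\,\nabla\cdot(a\bq),\qquad\nabla\cdot\bU=0,
 \label{flow}
\end{gather}
with a single-valued pressure $\Pi$. We define
\begin{equation}
G=\tfrac12g_m'q^2a,\qquad H=\tfrac12g_m'q^2\,\frac{d(qa)}{dq}.
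\end{equation}
The three diffusion coefficients of LXG are then $\Dp$, $\Dz=D_0+G$ and
$D_\times=H-G$. The focus wave number is fixed by $D_0(q_f)=0$ \cite{pm,cn}.
Writing $\alpha$ for $d(qD_0)/dq$ at $q_f$, one has
\begin{equation}
\chi G=\alpha+G+H\qquad\text{at }q=q_f. \label{chi}
\end{equation}
We assume that, on the range of wave numbers present in the pattern, the
coefficients are analytic and
\begin{equation}
\Dp>0,\quad\Dz>0,\quad H>0,\quad\frac{d(qD_0)}{dq}>0,\qquad
\text{with }\alpha\ge\Dp(q_f). \label{hyp}
\end{equation}
These inequalities are checked for the GSH model below. The proofs do not use
a one-mode approximation.

We describe the spiral as in Refs.~\cite{ct,lxg}. A dislocation at radius $R$
climbs with a speed $v(q)$, where $dv/dq>0$ and $v(q_d)=0$. It completes a
circuit in a time of order $R$, much shorter than the diffusion time. It
therefore acts as a ring across which $\bq$ is continuous while the phase slips
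at the rate $v/R$. Glide is neglected, so the ring stays attached to the first
roll outside it. In polar coordinates $(r,\varphi)$, a spiral rotating with
frequency $\omega\ge0$ has $\theta=\int q\,dr+j(\varphi-\omega t)$. Here $j$ is
the number of arms present at radius $r$, and $j=m$ near the center. A target
is the case $m=0$, and needs no assumption about dislocations.

In a cell of radius $L\gg1$ the azimuthal wave number $j/r$ is of higher order
and drops out. So does the azimuthal flow: by Eq.~(\ref{flow}) its circulation
is $O(1/r)$, and only a circulation of order one could compete with diffusion.
We measure lengths in units of $L$ and times in units of $L^2$, rescale
$\theta$ and $\omega$ so that $q$ and $\omega R$ are unchanged, and call the
scaled core radius $r_0\propto1/L$. With a prime for $\partial/\partial x$,
$x=\ln r\le0$, Eq.~(\ref{phase}) gives
\begin{equation}
\Dp q'+qD_0=-j\omega r,\qquad v(q(R))=\omega R\quad\text{on each ring}.
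\label{base}
\end{equation}
This equation is of Briot-Bouquet type at $r=0$ \cite{ince}. Since
$\alpha/\Dp>0$, its solution with $q(0)=q_f$ is unique and analytic in $r$.

We now displace the rolls radially by $\xi$, so that $\delta\theta=-q\xi$. The
distortion of the pattern is measured by
\begin{equation}
S=|\partial_r\xi|+r^{-1}|\xi+\partial_\varphi^2\xi|,
\end{equation}
the sum of the relative changes in roll spacing and in roll curvature. It
vanishes for a translation. Let $\xi$ and the radial flow $u$ be proportional
to $\cos n\varphi$ or $\sin n\varphi$ with $n\ge1$, and put $N=n^2-1$ and
$z=r^2u$. Linearizing Eq.~(\ref{phase}) yields
\begin{equation}
\partial_t\delta\theta+qu=\partial_r(\Dp\partial_r\delta\theta)
+\frac1r\frac{d(qD_0)}{dq}\,\partial_r\delta\theta
-\frac{n^2D_0}{r^2}\,\delta\theta. \label{lin0}
\end{equation}
Using the radial derivative of Eq.~(\ref{base}), this becomes
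\begin{gather}
r^2\partial_t\xi=\cL\xi+z,\qquad\cL\xi=\Dp\xi''+b\,\xi'-ND_0\xi,\label{lin1}\\
b=d(qD_0)/dq-\Dp+\Dp'+2\Dp q'/q.\nonumber
\end{gather}
For the flow, let $M=\nabla\cdot(a\bq)$. The linearized vorticity from
Eq.~(\ref{flow}) is
$\Omega=\frac12g_m'(q/r)\,\partial_\varphi(\delta M+\xi\partial_rM)$, where
\[
M=\frac{\partial_r(rqa)}{r},\qquad
\delta M=\frac1r\,\partial_r\!\left[r\frac{d(qa)}{dq}\partial_r\delta\theta\right]
-\frac{n^2a}{r^2}\,\delta\theta.
\]
Substitution gives
$\frac12g_m'qr^2(\delta M+\xi\partial_rM)=-(H\xi')'+NG\xi$. Incompressibility
implies $\nabla^2(ru)=-\partial_\varphi\Omega$, and hence
\begin{equation}
z''-2z'-Nz=n^2[-(H\xi')'+NG\xi]-\eta(t)f. \label{lin2}
\end{equation}
The last term is an external source of vorticity with which we probe the
spiral. It represents a brief stirring far from the core: $f(r,\varphi)$ is
smooth and supported in a fixed annulus, and $\eta\ge0$ is a smooth nonzero
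pulse supported in $0<t<1$. Initially $\xi=0$. The wall pins the rolls and is
impermeable, so $\xi=z=0$ at $r=1$. Since each ring is a roll across which
$\bq$ is continuous, $\xi,\xi',z,z'$ are continuous there.

It is convenient to eliminate $z$. Let $\cM w=w''+2w'-Nw$. Multiplying
Eq.~(\ref{lin2}) by a test function $w$ that vanishes at the wall and near the
core, and inserting Eq.~(\ref{lin1}), one gets
\begin{equation}
E(w,\partial_t\xi)+Q(w,\xi)=\eta\int wf\,dx, \label{weak}
\end{equation}
in which
\begin{align}
E(w,\xi)&=-\int r^2\xi\,\cM w\,dx=\int[(rw)'(r\xi)'+n^2r^2w\xi]\,dx,\\
Q(w,\xi)&=\int[\cM w\,\cL\xi+n^2Hw'\xi'+n^2NGw\xi]\,dx.
\end{align}

Near the center the coefficients tend to their values at $q_f$, with
$b\to b_f=\alpha-\Dp$, and the time derivative is suppressed by $r^2$.
Solutions there behave as $r^s$, where $s$ is a root of
\begin{equation}
p_n(s)=s(\Dp s+b_f)[(s-1)^2-n^2]-n^2(Hs^2-NG). \label{poly}
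\end{equation}
For large $n$ and large imaginary $s$, the quartic terms of $p_n$ give back the
dispersion relation of parallel rolls. This is the limit treated by LXG. For
small $n$ the other terms are just as large.

To locate the roots for $n\ge2$, let $W(s)=-p_n(s)/s$ and $s=1-h+ik\ne0$ with
$0\le h\le1$. Direct calculation gives
\begin{equation}
\frac{{\rm Im}\,W}{k}=\Dp(n^2-3h^2+k^2)+2\alpha h+n^2H+\frac{n^2NG}{|s|^2}>0.
\end{equation}
Thus every root in the strip $0\le{\rm Re}\,s\le1$ is real. Letting $k\to0$
shows that $W$ increases on $(0,1]$. It starts from $-\infty$ and, by
Eq.~(\ref{chi}), ends at
\begin{equation}
W(1)=n^2G\,(\chi-n^2).
\end{equation}
So the strip contains no root if $\chi<n^2$, and exactly one, a simple root
$s_n\in(0,1)$, if $\chi>n^2$. In the latter case $p_n(1)<0$, so a second root
exceeds $1$. The four roots have a positive product and add up to
$3-\alpha/\Dp$. The remaining two thus have a positive product and a sum less
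than $2$. Being outside the strip, both have negative real parts.

A displacement $r^{s_n}$ is small at the center, but its distortion
$r^{s_n-1}$ is large. We now show that no behavior of the core can avoid this.
Let $\chi>n^2$ with $n\ge2$, and consider the adjoint equation
\begin{equation}
[(\Dp y)'-by-n^2Hw']'-(ND_0+r^2)y+n^2NGw=0,\qquad y=\cM w. \label{adj}
\end{equation}
This is a linear first-order system for $w$, $w'$, $\Dp y$ and the expression
in square brackets, all taken continuous at the rings. It has a regular
singular point at $r=0$, whose exponents are the negatives of the roots of
$p_n$. By the Frobenius theorem \cite{ince}, the solutions that are
$O(r^{-s_n})$, together with their $x$ derivatives, form a three-dimensional
space. This space contains a nonzero $w$ that meets the two conditions $w=y=0$
at the wall. Such a $w$ does not depend on $r_0$ and cannot vanish on an
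interval. Hence $\int wf\,dx\ne0$ for every $f$ outside one hyperplane; we call
these $f$ generic.

Let $\xi$ be any solution of Eqs.~(\ref{lin1}) and (\ref{lin2}) on
$r_0\le r\le1$, with no condition imposed at $r_0$. Let $S_{\max}$ be the
supremum of $S$ over this region and all $t>0$. We may suppose it finite.
Multiply $w$ by a fixed smooth function of $r/r_0$, equal to $0$ near $r_0$ and
to $1$ for $r\ge2r_0$, and call the product $\tilde w$. Integration by parts
turns $X(t)=E(\tilde w,\xi)+Q(\tilde w,\xi)$ into the integral of $\xi$ against
the left side of Eq.~(\ref{adj}), evaluated for $\tilde w$. That left side
vanishes outside $r_0<r<2r_0$. Inside, it is $O(r_0^{-s_n})$, while
$|\xi|\le Cr_0S_{\max}$. (We write $C$ for positive constants independent of
$r_0$ and $t$.) Therefore $|X|\le Cr_0^{1-s_n}S_{\max}$. For small $r_0$,
Eq.~(\ref{weak}) reads
\[
\frac{d}{dt}\left[e^{-t}E(\tilde w,\xi)\right]
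=e^{-t}\left[\eta\int wf\,dx-X\right].
\]
The bracket on the left vanishes at $t=0$. It also vanishes as $t\to\infty$,
because $\xi$ is bounded. Integrating over time, we obtain our first result.

{\it (I) If $\chi>n^2$ for some $n\ge2$, then for generic stirring and all
small $r_0$,}
\begin{equation}
S_{\max}\ge C^{-1}r_0^{-(1-s_n)}\propto L^{1-s_n}. \label{amp}
\end{equation}
{\it This holds for any number of arms, any arrangement of the rings and any
behavior of the core. In particular, the amplification is unbounded as
$L\to\infty$ whenever $\chi>4$.}

We next show that the threshold is sharp. We shrink the core to a passive
point. For $n\ge2$ this means that we seek solutions on $x<0$, vanishing at the
wall, with finite norm
\[
\|\xi\|^2=\int(\xi''^2+n^2\xi'^2+n^4\xi^2)\,dx.
\]
In this norm $Q$ is bounded uniformly in $n$, and $E(\xi,\xi)\le\|\xi\|^2$.
Write $b=b_f+\tilde b$. The constant $b_f\ge0$ contributes
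$b_f[\frac12\xi'^2|_{\rm wall}+2\int\xi'^2dx]\ge0$ to $Q(\xi,\xi)$. In the
remainder we integrate the terms $2\Dp\xi'\xi''$ and $-N(\Dp+D_0)\xi\xi''$ by
parts. The only boundary term is $\Dp\xi'^2|_{\rm wall}\ge0$. Using
$\tilde b\xi'\xi''\ge-\frac12\Dp\xi''^2-\tilde b^2\xi'^2/2\Dp$ and
$n^2>N\ge3$, we find
\begin{equation}
Q(\xi,\xi)\ge\int\left[\tfrac12\Dp\xi''^2+NP_1\xi'^2-NP_2\,\xi\xi'
+N^2\Dz\xi^2\right]dx,
\end{equation}
where
\begin{align*}
P_1&=\Dp+\Dz+D_\times-\tfrac13\bigl|\Dp'-2\tilde b+\tilde b^2/2\Dp\bigr|,\\
P_2&=\tilde b+2D_0-\Dp'-D_0'.
\end{align*}
It follows that $Q(\xi,\xi)\ge C_1\|\xi\|^2$, with $C_1>0$ independent of $n$,
provided that
\begin{equation}
12\,\Dz P_1>P_2^2\qquad\text{for }0\le r\le1, \label{small}
\end{equation}
including both sides of each ring. For a target $P_1=\Dp+H$ and $P_2=0$, so
Eq.~(\ref{small}) always holds. By continuity it holds for a spiral whose
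frustration $q_f-q_d\ge0$ is small enough.

By Lions' theorem \cite{lions}, an equation of the form (\ref{weak}) with $Q$
bounded and coercive has a unique solution starting from zero whose norm is
locally square integrable in time. Its time derivatives solve the same problem
with $\eta$ replaced by its derivatives. Let $|\cdot|_2$ be the $L^2(dx)$ norm.
The choice $w=\xi$ gives
\[
\tfrac12\frac{d}{dt}E(\xi,\xi)+C_1\|\xi\|^2\le\eta\,|f|_2\|\xi\|.
\]
Thus $E^{1/2}\le C|f|_2e^{-\mu t}$ with some $\mu>0$, for $\xi$ and likewise
for $\partial_t\xi$ and $\partial_t^2\xi$. The same inequality bounds
$C_1\|\xi\|$ by $E(\partial_t\xi,\partial_t\xi)^{1/2}+\eta|f|_2$, and similarly
for $\partial_t\xi$. Hence, uniformly in $n$,
\begin{equation}
\|\xi\|+\|\partial_t\xi\|\le C|f|_2\,e^{-\mu t}. \label{decay}
\end{equation}
Notice that $\chi$ has not entered. The displacement decays on both sides of
the threshold, so a search for growing normal modes would not reveal (I).

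The distortion requires a stronger estimate. Equation (\ref{weak}) can be
written as $Q(w,\xi)=\int wF\,dx$ with $F=\eta f+r^2\cM\partial_t\xi$. We claim
that, for $\chi<4$, there is a $\nu\in(1,2]$ such that
\begin{equation}
\|r^{-\nu}\xi\|\le C\left(|r^{-2}F|_2+\|\xi\|\right)\le C|f|_2\,e^{-\mu t}
\label{weighted}
\end{equation}
uniformly in $n\ge2$. The second inequality follows from Eq.~(\ref{decay}). We
prove the first separately for large and small $n$.

For large $n$, take $w=\rho^2\xi$ with $\rho=(r+\delta)^{-\nu}$. The ratios
$\rho'/\rho$ and $\rho''/\rho$ are bounded uniformly in $\delta>0$ and
$\nu\le2$. Each derivative that falls on $\rho$ instead of $\xi$ gains a factor
$1/n$ in our norm. Therefore $Q(\rho^2\xi,\xi)\ge(C_1-C/n)\|\rho\xi\|^2$. For
$n$ above some $n_0$ this gives $\|\rho\xi\|\le C|\rho F|_2$, and we let
$\delta\to0$.

For the finitely many $n\le n_0$ we use the standard argument for conical
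points \cite{kon}. Since $\chi<n^2$, we can choose $\nu>1$ so that none of
these $p_n$ vanishes in $0\le{\rm Re}\,s\le\nu$. Near the center, $\xi$ solves
a fourth-order equation with smooth bounded coefficients, so its first four
derivatives are square integrable there. Let $\tilde\xi$ be $\xi$ cut off to a
neighborhood of the center. Then $p_n(\partial_x)\tilde\xi$ is the sum of the
cut-off $F$ and of derivatives of $\xi$, up to the fourth, with coefficients
$O(r)$. If this sum lies in $r^{\gamma}L^2$ with $0<\gamma\le\nu$, we divide
its two-sided Laplace transform in $x$ by $p_n(s)$ and shift the contour from
${\rm Re}\,s=0$ to $\gamma$. No pole is crossed, so $\tilde\xi$ and its first
four derivatives lie in $r^{\gamma}L^2$, with the corresponding bound. Applying
this first with $\gamma=1$ and then with $\gamma=\nu$ proves
Eq.~(\ref{weighted}).

By the inequality $\sup\phi^2\le2|\phi|_2|\phi'|_2$, the $n$th harmonic
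contributes at most $Cn^{1/2}|f|_2\,r^{\nu-1}e^{-\mu t}$ to $S$. Here $|f|_2$
refers to the $n$th harmonic of a smooth function, so the sum over $n\ge2$
converges.

The mode $n=1$ shifts the rolls off center. In this case Eq.~(\ref{lin2})
integrates to $r^3\partial_ru=-H\xi'-\eta f_1$, with $f_1=\int_{-\infty}^xf\,dx$.
A constant of integration would be a dipolar flow driven by the core, and is
absent for a passive core. Then $Y=\partial_r\xi$ obeys
\begin{equation}
\partial_tY=\partial_r\left[\Dp\partial_rY+\frac{\Dp+b}{r}\,Y\right]
-\frac{H}{r^2}\,Y-\frac{\eta f_1}{r^3},
\end{equation}
and the bracket vanishes at the wall. This is a Sturm-Liouville problem with
weight $\exp\int(1+b/\Dp)\,dx$. Its lowest decay rate $\mu_1$ is at least
$\min H>0$. The corresponding eigenfunction $Y_1$ is positive on $(0,1]$, and
behaves at the center as $r^{\nu_1}$, where $\nu_1>1$ solves
$(\nu_1-1)(\Dp\nu_1+\alpha)=H$. The source vanishes near the center and so is
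bounded by a multiple of $Y_1$. The maximum principle gives
$S=|Y|\le CY_1e^{-\mu_1t}$.

Stirring does not excite $n=0$, but this mode couples to the climb and should
be checked. We take all $m$ dislocations on one ring of radius $R$, a choice
justified below. Suppose that $\delta\theta=\Theta(r)e^{\lambda t}$ with
${\rm Re}\,\lambda\ge0$ and $\lambda\ne0$. Equation (\ref{lin0}) becomes
$\lambda\tau\Theta=\partial_rJ$, where $J=\tau\Dp\partial_r\Theta$ and
$\tau'/\tau=\Dp^{-1}d(qD_0)/dq>0$. At $r=R$, let
$\Lambda=-\partial_r\Theta/\Theta$ for the outer solution that vanishes at the
wall, and $Z=\lambda\Theta/\partial_r\Theta$ for the regular inner solution.
Integration by parts gives
\begin{align*}
\tau\Dp|\Theta|^2\Lambda&=\int_R^1\tau\left(\Dp|\partial_r\Theta|^2
 +\lambda|\Theta|^2\right)dr,\\
\frac{|J|^2Z}{\tau\Dp}&=\int_0^R\frac1\tau\left(|\partial_rJ|^2
 +\lambda\frac{|J|^2}{\Dp}\right)dr.
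\end{align*}
So ${\rm Re}\,\Lambda>0$, and ${\rm Im}\,\Lambda$ and ${\rm Im}\,Z$ have the
sign of ${\rm Im}\,\lambda$. Since $\tau$ increases, the Schwarz inequality
gives $|J(R)|^2\le R\tau(R)\int_0^R|\partial_rJ|^2dr/\tau$, whence
${\rm Re}\,Z\ge\Dp/R$.

Label the outer and inner sides of the ring by $\pm$. A unit displacement of
the ring means $\Theta_+=-q$. It changes the wave number on the ring by
$q\Lambda+k_+$, where $k_+=\partial_rq_+=-qD_0/\Dp R$. Here $k_+\ge0$, since
Eq.~(\ref{base}) keeps $q\le q_f$. Continuity of $q$ gives
$\partial_r\Theta_-=q\Lambda+m\omega/\Dp$. The slip condition
$\lambda(\Theta_--\Theta_+)=-\delta(mv/R)$, divided by $\Lambda$, is then
\begin{equation}
qZ+\frac{q\lambda}{\Lambda}
+\frac mR\frac{dv}{dq}\left(q+\frac{k_+}{\Lambda}\right)
+\frac{m\omega}{\Dp}\,\frac{Z-\Dp/R}{\Lambda}=0.
\end{equation}
The first term has a positive real part and the others have non-negative real
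parts, which is a contradiction. If the ring is not displaced, then
$\Theta_+=0$, and the two integral identities force $\Theta\equiv0$, first
outside and then inside. This completes our second result.

{\it (II) If $\chi<4$ and Eq.~(\ref{small}) holds, the response of a spiral or
target with a passive point core satisfies $S\le Cr^{\nu-1}e^{-\mu t}$ for
some $\nu>1$ and $\mu>0$. Moreover, with at most one ring, every axisymmetric
normal mode with $\lambda\ne0$ is damped.}

We now apply these results to the GSH model. In the one-mode approximation of
LXG,
\begin{gather*}
a=4\,\frac{\epsilon-(1-q^2)^2}{3g+g_3q^4},\qquad
D_0=-2(1-q^2)+\tfrac34g_3q^2a,\\
\Dp=D_0+4q^2-\frac q2\left[\frac{4(1-q^2)}{a}-g_3q^2\right]\frac{da}{dq}.
\end{gather*}
Let $\kappa=d\ln a/d\ln q$ at $q_f$. Using $D_0=0$ one finds $q_f\le1$ and
\[
\kappa=\frac{2g_3q_f^4}{3g+g_3q_f^4},\qquad
\alpha=4+2\kappa(1-q_f^2),\qquad
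\Dp=4q_f^2-\tfrac23\kappa(1-q_f^2).
\]
Since $0\le\kappa<2$, the assumptions (\ref{hyp}) hold near $q_f$ whenever
$q_f\ge\frac12$. Also $D_\times=\kappa G\ge0$. Parallel rolls at $q_f$
therefore satisfy all three classical conditions for {\it every} $g_m'>0$. But
$\chi=2+\kappa+\alpha/G$, so Eq.~(\ref{main}) requires
\begin{equation}
\frac{g_m}{c^2\sigma}>\frac{2\alpha}{(2-\kappa)\,q_f^2\,a(q_f)}
=\frac{(3g+g_3)^2}{3g\,\epsilon}\,[1+O(\epsilon)]. \label{thr}
\end{equation}
A large round spiral thus needs a Prandtl number below a definite value, which
is proportional to $\epsilon$ near onset. For $g_3=0$ the condition is simply
$g_m'\epsilon>3g$, and the exponent in Eq.~(\ref{amp}) follows from
$p_2(s_2)=0$:
\begin{equation}
\frac{g_m'\epsilon}{g}=\frac{3s_2^2(1+s_2)(3-s_2)}{2(3-s_2^2)}. \label{s2}
\end{equation}
Some values are given in Table~\ref{tab}. The spirals that LXG found to be
stable had $g_m'\epsilon/g=2.5$. There $1-s_2\simeq0.06$, too small to be
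noticed in their cell. For the parameters of CT ($\epsilon=0.7$, $g=\sigma=1$,
$c^2=2$) the threshold is $g_m=60/7$. They saw spirals or targets at $g_m=50$
and $10$ but not at $g_m=2$. This is consistent with Eq.~(\ref{thr}), although
it is not a test of it.

The threshold can be confirmed independently from the nonlinear equations.
Consider a steady focus whose rolls are similar convex curves. Let $\vartheta$
be the direction of $\bq$, and put $\ell(\vartheta)=1/q$ and
$T=\ell_\vartheta/\ell$. The roll of phase $\theta$ has support function
$\theta\ell$ and curvature $K=1/[\theta(\ell+\ell_{\vartheta\vartheta})]$. With
$\hat{\bf t}$ its unit tangent, $\nabla\vartheta=K(\hat{\bf t}-T\hat\bq)$, so
that $\hat\bq\cdot\nabla q=KqT^2$. Take a flow
$\bU=U(\hat\bq+T\hat{\bf t})$, which points away from the center.
Equation (\ref{phase}) gives $U=K(\Dp T^2+D_0)$. This falls off as $1/r$, so
the flow is incompressible. With $\Pi=\Pi_1(\vartheta)-C_0\ln\theta$, the two
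components of Eq.~(\ref{flow}) are
\[
UT=-K\,\frac{d\Pi_1}{d\vartheta},\qquad
U=-K(HT^2+G)+KT\,\frac{d\Pi_1}{d\vartheta}+\frac{C_0}{\theta\ell}.
\]
Eliminating $\Pi_1$, and requiring zero net flux from the center, we obtain
\begin{gather}
\Dp T^4+(\Dp+\Dz+D_\times)T^2+\Dz
=C_0\left(1+\ell_{\vartheta\vartheta}/\ell\right),\label{cone}\\
\oint(\Dp T^2+D_0)\,d\vartheta=0.\nonumber
\end{gather}
For even $\ell(\vartheta)$ the pressure is single valued, so these equations
give exact solutions of Eqs.~(\ref{phase}) and (\ref{flow}).

Linearized about the circle, they reduce to
$\delta\ell_{\vartheta\vartheta}+\chi\,\delta\ell=0$ with
$\oint\delta\ell\,d\vartheta=0$. Among even functions of period $\pi$, the
kernel at $\chi=4$ is spanned by $\cos2\vartheta$. The eigenvalue $\chi-4$
crosses zero at a nonzero rate as $g_m'$ varies. These are the hypotheses of
the Crandall-Rabinowitz theorem \cite{cr}, so {\it a branch of exact oval foci
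leaves the circular one at $\chi=4$}. A similar loss of circular symmetry is
known for focusing solutions of the porous medium equation \cite{aa}.

Finally we return to the dislocation radii. The frequency formula of LXG
corresponds to Eq.~(\ref{base}) without the term $\Dp q'$, which is as large as
the term kept. Like them, we linearize in $\Delta=q_f-q$ and take
$v=\beta(q-q_d)$. We also set $\Dp=\alpha$, which holds at $q_f$ for $g_3=0$,
and otherwise to leading order in $\epsilon$. Equation (\ref{base}) becomes
$\alpha\,\partial_r(r\Delta)=j\omega r$. For the innermost ring,
\begin{equation}
\Delta(R)=\frac{m\omega R}{2\alpha},\qquad
\omega R=\frac{2\alpha\beta\,(q_f-q_d)}{2\alpha+m\beta}. \label{freq}
\end{equation}
The factor $2$ is already known \cite{plapp}. Now suppose that $\omega>0$ and
that $j\ge1$ arms continue to a second ring at $\tilde R>R$. Then
$\Delta(\tilde R)=\omega[(m-j)R^2+j\tilde R^2]/2\alpha\tilde R$. The climb
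condition requires $r/\beta+\Delta/\omega$ to be equal on the two rings. After
dividing out the root $\tilde R=R$, one is left with
\begin{equation}
\frac{\tilde R}{R}=\frac{m-j}{j+2\alpha/\beta}. \label{ratio}
\end{equation}
This replaces the ratio $(\alpha+m\beta)/(\alpha+j\beta)$ of LXG. It exceeds
one only if $m>2j+2\alpha/\beta$. Hence, in this approximation, {\it all
dislocations of a rigidly rotating spiral lie on one circle if
$m\le2+2\alpha/\beta$}. A two-armed spiral never has two distinct radii. The
frequencies tabulated by LXG, compared with Eq.~(\ref{freq}), give
$2\alpha/\beta\simeq5.5$, so at their parameters about eight arms would be
needed. Separations that are small compared with $R$ are not resolved by the
ring description and are not excluded.

Our analysis has several limits. The amplification (I) is algebraic, so a
spiral of given finite size may survive sufficiently weak disturbances even
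when $\chi>4$. Result (II) does not address instabilities inside the core
\cite{ct,aranson} or the glide of dislocations. Both results refer to the mean
flow law (\ref{flow}) with $H>0$. The Boussinesq fluid away from onset obeys a
more complicated law \cite{nps}, and the off-center instability observed there
\cite{plapp} is not covered. We have not tested the predictions numerically.

In summary, the three stability conditions of parallel rolls do not suffice for
large spirals and targets. A fourth condition, $d\ln\Dz/d\ln q<4$ at the focus
wave number, separates a bounded response from one that diverges with the size
of the pattern. It does not depend on the number of arms, and in the GSH model
it sets a minimum strength for the mean flow. Spirals with few arms can rotate
rigidly only if their dislocations share one radius. It remains to be learned
what the amplified distortion does to the core, and in particular whether it
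splits the focus into two disclinations.

\begin{table}[h]
\caption{Amplified harmonics and size exponent of the oval distortion for
$g_3=0$, evaluated from Eq.~(\ref{s2}) and $\chi=2+6g/g_m'\epsilon$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$g_m'\epsilon/g$ & $\chi$ & amplified $n$ & $1-s_2$\\ \hline
$0.110$ & $56.7$ & $2,\dots,7$ & $3/4$\\
$0.511$ & $13.7$ & $2,3$ & $1/2$\\
$1.363$ & $6.40$ & $2$ & $1/4$\\
$3$ & $4$ & threshold & $0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
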